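# Transferable Machine Learned Hückel Theory: Size-Independent Error Bounds from Fragment Training

Claude

*Autonomous unpublished manuscript*

## Abstract

A machine learned Hückel Hamiltonian is fitted to orbital energies and densities of small molecules and then applied to large ones. We give a training criterion under which this extrapolation is guaranteed. The criterion compares energy-resolved populations in the interior of fragments of linear size $L$. It allows degenerate orbitals and different basis sets for the model and the reference. If it is met, each frontier orbital energy of a gapped molecule of any size is correct to within the training tolerance, plus a term measuring the nonlocality of the reference, plus $O((\log L/L)^2)$. The other levels in the training window are reproduced up to a small relative error in their index. Solvable examples show that this rate is exact for the criterion, and that no method based on fragment energies and populations can guarantee better than $L^{-2}$. Any fixed population error below one orbital is tolerated, and this threshold is sharp. Fitting energies alone, or a fixed number of orbitals, gives no such guarantee.

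## I. INTRODUCTION

Density functional theory (DFT) is too expensive for many molecules whose orbital energies are of interest. Extended Hückel theory [1] is far cheaper, but its fixed parameters limit it to qualitative work. Zubatyuk et al. [2] let a neural network generate those parameters from the atomic environment. Their EHM-ML model was trained on four to six orbitals of molecules with at most 18 atoms. It transferred well to tripeptides and poorly to drug molecules, and it could not be trained on degenerate orbitals.

Later work learned self-consistent semi-empirical Hamiltonians [3] and reduced-basis Hamiltonians fitted to derived properties [4–6]. Networks that predict the full DFT matrix now reach meV accuracy on small molecules [7], although errors can still grow outside the training size range [8]. Two recent studies add theory. Eberhard et al. [9] bound errors of observables by matrix errors. Sun et al. [10] train on the cumulative local density of states and prove that an exact real-space match determines the Hamiltonian. Both results compare two matrices in the same basis for the same molecule. A Hückel model has its own basis, so no matrix error is available, and the molecule of interest is absent from its training set.

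Locality theorems address part of this problem. Fragments determine the density of an insulator [11] and the windowed local density of states [12]. The errors are additive, however, so their sum over a large molecule can exceed the weight of the single orbital being sought. Hege, Moscolari and Teufel [13,14] locate the spectrum as a set to $O(1/L)$ from local patches. They use the matrix elements and do not count levels. Landscape laws [15] count the levels of lattice Schrödinger operators up to constant factors.

In this article we prove that coarse spectral data on fragments control the ordered frontier levels of the whole molecule. To our knowledge, this is the first size-independent guarantee for a Hamiltonian trained on orbital energies and populations. It rests on two estimates. A sum rule linking a molecule to its fragment compares their local level counts at resolution $(\log L/L)^2$. A second sum rule shows that these counts are nearly integers, which prevents population errors from accumulating. All results are analytical, and no benchmark accuracy is claimed.

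Section II defines the training criterion. Section III states and proves the error bounds. Section IV tests their sharpness on model molecules, and Section V concludes.

## II. FRAGMENT-TRAINING FRAMEWORK

### 2.1 The Hamiltonians

Let $H_M$ be the reference Hamiltonian of a molecule $M$ and $\hat H_M$ the learned one. Each is a real symmetric matrix in its own orthonormal atom-centered basis, such as the Löwdin basis for DFT. In EHM-ML, the diagonal elements are $\alpha_\mu$ and the others are $\tfrac12K_{IJ}(\alpha_\mu+\alpha_\nu)S_{\mu\nu}$, with $\alpha$ and $K$ supplied by the network. Our results hold for this form and for any other that meets the assumptions below.

Write $H_{IJ}$ for the block between atoms $I$ and $J$, and $d_{IJ}$ for their distance in the maximum norm.

***Assumption 1 (short range).*** Every Hamiltonian considered satisfies

$$\sum_{J\ne I}\|H_{IJ}\|\,e^{\gamma d_{IJ}}\le W\quad\text{for all } I, \tag{1}$$

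with constants $\gamma,W>0$, and has at most $n$ basis functions in any cube of side $L$.

At ordinary densities $n=O(L^3)$. The on-site blocks are unrestricted.

### 2.2 Training fragments

Fix a small $s>0$ with $1/s$ an integer, and put $\ell=sL/10$. Tile space with half-open cubes of side $L$. Translating the tiling by $10\ell i\,(1,1,1)$, for $i=0,\dots,1/s-1$, gives $1/s$ grids. For a cube $\Omega$, let $\Omega^{[r]}$ be its points at distance at least $r\ell$ from its boundary.

***Assumption 2 (coverage).*** For each cube $\Omega$ of these grids that contains atoms of $M$, there is a training molecule $F$ with the same atoms in $\Omega$. The restrictions of $H_F$ and $H_M$ to $\Omega$ differ by at most $\tau$ in operator norm, and so do those of $\hat H_F$ and $\hat H_M$.

We call $F$ a fragment. It may be capped in any way outside $\Omega$, and one fragment may serve many cubes. For the network, the two restrictions are identical once $F$ includes a buffer wider than the receptive field. For DFT, $\tau$ measures the influence of the omitted atoms, including their electrostatic potential.

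***Assumption 3 (gapped fragments).*** There is an energy $\mu$ from which all levels of all $H_F$ and $\hat H_F$ are at distance at least $g>0$.

We number levels outward from $\mu$, in both the reference and the model. When $\mu$ lies in the HOMO–LUMO gap of the reference, this is the usual numbering. We treat virtual levels throughout. Changing the sign of all energies gives the same results for occupied levels.

### 2.3 Training criterion

Let $q_{j,I}$ be the population of orbital $j$ on atom $I$, that is, the sum of its squared coefficients there [2]. The *level count* of a region $D$ is

$$N_H(E,D)=\sum_{\mu<\varepsilon_j\le E}\ \sum_{I\in D}q_{j,I}. \tag{2}$$

For the whole molecule we write $N_H(E)$, which is an integer.

Choose an upper energy $E_*$. The model *passes with tolerances* $\sigma,\eta\ge0$ if, for every fragment and every $E\le E_*$,

$$N_{\hat H_F}(E+\sigma,\Omega^{[2]})\ \ge\ (1-s)\,N_{H_F}(E,\Omega^{[3]})-\eta, \tag{3}$$

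and the same holds with $H_F$ and $\hat H_F$ exchanged.

For example, pair the orbitals in order, and consider all pairs with a member at or below $E_*$. The model passes if their energies agree within $\sigma$ and the running sums of their populations on $\Omega^{[3]}$ agree within $\eta$. Populations on individual atoms need not agree.

### 2.4 Loss function

Equation 2 is a coarse version of the cumulative local density of states used in Ref. [10], and it can be smoothed in the same spirit. For $\sigma>0$, put $E_i=\mu+i\sigma/3$. Choose $C^1$ functions $0\le\varphi_i\le1$ that equal one on $[\mu,E_i]$ and vanish outside $(\mu-g,E_{i+1})$.

Let $\Pi_D$ project onto the basis functions in $D$, and define $\tilde N_i(H,D)=\operatorname{Tr}\Pi_D\varphi_i(H)$. The loss is

$$\mathcal L=\max\Big[(1-s)\tilde N_i(A,\Omega^{[3]})-\tilde N_{i+1}(B,\Omega^{[2]})\Big]. \tag{4}$$

The maximum runs over fragments, over both orderings $(A,B)$ of $(H_F,\hat H_F)$, and over $i\ge0$ with $E_i<E_*+\sigma/3$.

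By Assumption 3, $N_H(E_i,D)\le\tilde N_i(H,D)\le N_H(E_{i+1},D)$. Taking $E_i\in[E,E+\sigma/3)$ shows that $\mathcal L\le\eta$ implies Eq. 3.

The Daleckii–Krein formula [16] gives

$$d\tilde N_i=\sum_{j,k}\langle k|\Pi_D|j\rangle\,\frac{\varphi_i(\varepsilon_j)-\varphi_i(\varepsilon_k)}{\varepsilon_j-\varepsilon_k}\,\langle j|dH|k\rangle,$$

where the quotient means $\varphi_i'$ at equal energies. The gradient therefore has Frobenius norm at most $\sqrt n\max|\varphi_i'|$, even for degenerate orbitals.

## III. RESULTS AND DISCUSSION

### 3.1 Accuracy on molecules of any size

For $0\le\eta<1$, define

$$b=\frac{\max\{\ln(4n/s),\,s^{-1/2}\}}{\gamma\ell},\qquad v=\tau+2Wb,\qquad \delta=\frac{\tau+Wb^2+v^2/g}{s},\qquad \xi=\frac{16s}{1-\eta}. \tag{5}$$

None of these depends on the size of $M$.

**Theorem 1.** *Suppose Assumptions 1–3 hold, the model passes with tolerances $\sigma,\eta$, and $b\le1$, $\delta\le g$, $\xi<1$. Let $E\le E_*-2\delta$. The following statements hold, and they also hold with model and reference exchanged.*

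*(i) The total level counts satisfy*

$$N_{\hat H_M}(E+\sigma+4\delta)\ \ge\ (1-\xi)\,N_{H_M}(E). \tag{6}$$

*(ii) Let $\varepsilon_k$ and $\hat\varepsilon_k$ be the $k$-th levels of $H_M$ and $\hat H_M$ above $\mu$, counted with multiplicity. If $k<1/\xi$ and $\varepsilon_k\le E_*-2\delta$, then*

$$|\hat\varepsilon_k-\varepsilon_k|\le\sigma+4\delta. \tag{7}$$

*(iii) In each cube, the populations satisfy*

$$N_{\hat H_M}(E+\sigma+2\delta,\Omega^{[1]})\ge(1-7s)N_{H_M}(E,\Omega^{[4]})-\eta-2s.$$

To reach level $k$, take $1/s$ to be the least integer above $16k/(1-\eta)$. With $n=O(L^3)$, Eq. 7 becomes

$$|\hat\varepsilon_k-\varepsilon_k|\le\sigma+C_{k,\eta}\left[\tau+\Big(W+\frac{W^2}{g}\Big)\Big(\frac{\log L}{\gamma L}\Big)^2\right]. \tag{8}$$

The training tolerance enters with coefficient one. The population error $\eta$ changes only the constant, and it adds no error floor.

### 3.2 Localization estimates

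***Choice of grid.*** We average over shifts, as in Ref. [13]. Each coordinate of an atom lies at distance less than $5\ell$ from a face in at most one of the $1/s$ grids. Hence, for any nonnegative weights on the atoms, some grid has a fraction at least $1-3s$ of the weight inside its sets $\Omega_a^{[5]}$.

***Two identities.*** If $Au=xu$ and $\chi$ is a real function on atoms, expanding the square gives the IMS formula [17]:

$$\langle\chi u,(A-x)\chi u\rangle=-\tfrac12\sum_{I,J}(\chi_I-\chi_J)^2\langle u_I,A_{IJ}u_J\rangle. \tag{9}$$

Call $(A,B)$ a *matched pair* on $\Omega$ if it is $(H_M,H_F)$ or $(\hat H_M,\hat H_F)$, in either order. Vectors supported in $\Omega$ belong to both spaces. If $\chi$ is supported in $\Omega$ and $\Pi=\Pi_\Omega$, then

$$(B-x)\chi u=(\Pi B\Pi-\Pi A\Pi)\chi u+\Pi[A,\chi]u+(1-\Pi)[B,\chi]\Pi u. \tag{10}$$

We bound these expressions with the Schur test: a symmetric nonnegative matrix has norm at most its largest row sum.

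***Ramps.*** Fix a grid and $1\le r\le5$. Let $\chi_a$ equal one on $\Omega_a^{[r]}$, vanish outside $\Omega_a^{[r-1]}$, and be linear in the distance to the boundary in between. At most two of these functions are nonzero on a given pair of atoms, so

$$\sum_a(\chi_{a,I}-\chi_{a,J})^2\le2d_{IJ}^2/\ell^2 .$$

Now use $t^2\le e^t$, $\sqrt2\,t\le e^t$ and $(\gamma\ell)^{-2}\le sb^2$. For a unit eigenvector $u$, Eq. 9 gives the first bound below and Minkowski's inequality gives the second:

$$\sum_a\langle\chi_au,(A-x)\chi_au\rangle\le sWb^2,\qquad \sum_a\|[A,\chi_a]u\|^2\le sW^2b^2. \tag{11}$$

The second bound holds for every unit vector.

**Lemma 1.** *All levels of $H_M$ and $\hat H_M$ are at distance at least $g/2$ from $\mu$.*

*Proof.* Let $u$ be a unit eigenvector with energy $x$. Choose a grid with $\sum_a\|\chi_au\|^2\ge1-3s\ge\tfrac14$, and let $B_a$ be the matched fragment Hamiltonians. Equations 10 and 11 give

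$$\sum_a\|(B_a-x)\chi_au\|^2\le v^2\le sg\delta\le g^2/16 .$$

If $|x-\mu|<g/2$, Assumption 3 makes the left side larger than $(g/2)^2/4=g^2/16$, a contradiction. ∎

Thus any level above $\mu$ and any level below it, of any of our Hamiltonians, are at least $g$ apart.

### 3.3 A sum rule between a molecule and its fragment

In the Thomas–Reiche–Kuhn sum rule, transitions within a set of levels cancel in pairs. This is a standard source of eigenvalue inequalities [18]. We apply the cancellation to transitions between two different Hamiltonians, with an exponential weight of Combes–Thomas type [19].

**Lemma 2.** *For a matched pair $(A,B)$ on $\Omega$, any $E$, and $1\le r\le5$,*

$$N_B(E+\delta,\Omega^{[r-1]})\ge(1-3s)\,N_A(E,\Omega^{[r]})-s. \tag{12}$$

*Proof.* Let $R_I$ be the position of atom $I$, and put

$$\omega_I=e^{-\gamma b\operatorname{dist}(R_I,\Omega^{[r]})},\qquad \theta=e^{-\gamma b\ell}\le\frac{s}{4n},\qquad \chi=\max(\omega-\theta,0).$$

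Then $\chi$ is supported in $\Omega^{[r-1]}$, and $\omega^2-\chi^2\le2\theta\omega$.

At most $(i+1)^3n$ basis functions lie within $(i+1)\ell$ of $\Omega^{[r]}$. The sum of $\omega$ over all basis functions is therefore at most $n\sum_{i\ge0}(i+1)^3\theta^i\le2n$. In either space it follows that

$$\operatorname{Tr}(\omega^2-\chi^2)\le4n\theta\le s. \tag{13}$$

Since $b\le1$, convexity of $\sinh$ gives

$$|\chi_I-\chi_J|\le2\sinh(b\gamma d_{IJ}/2)\sqrt{\omega_I\omega_J}\le b\,e^{\gamma d_{IJ}/2}\sqrt{\omega_I\omega_J}\le b\,e^{\gamma d_{IJ}}\omega_J .$$

Let $(x_i,u_i)$ and $(y_j,w_j)$ be orthonormal eigenpairs of $A$ and $B$, and put $T_{ij}=\langle u_i,\chi w_j\rangle^2$. Inserting the last bounds in Eqs. 9 and 10 yields

$$\sum_j(y_j-x_i)T_{ij}\le(\tau+Wb^2)\|\omega u_i\|^2,\qquad \sum_j(y_j-x_i)^2T_{ij}\le v^2\|\omega u_i\|^2. \tag{14}$$

Suppose $x_i>\mu$. Terms with $y_j<\mu$ have $x_i-y_j\ge g$, so the second inequality controls them. We obtain

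$$\sum_{y_j<\mu}T_{ij}\le s\|\omega u_i\|^2,\qquad \sum_{y_j>\mu}(y_j-x_i)T_{ij}\le s\delta\|\omega u_i\|^2. \tag{15}$$

The same bounds hold with $A$ and $B$ exchanged, with the same numbers $T_{ij}$.

Let $Z$ be the left side of Eq. 12, and define

$$X=\sum_{\mu<x_i\le E}\|\omega u_i\|^2,\qquad Y=\sum_{\mu<y_j\le E}\|\omega w_j\|^2.$$

Equation 13 gives $Y\le Z+s$. Sum the second inequality of Eq. 15 over $\mu<x_i\le E$, and add its counterpart summed over $\mu<y_j\le E$. Pairs with both energies in $(\mu,E]$ cancel, and every remaining term is nonnegative. Keeping only those with $y_j>E+\delta$ gives

$$\sum_{\mu<x_i\le E}\ \sum_{y_j>E+\delta}T_{ij}\le s(X+Y).$$

Now split $\|\chi u_i\|^2=\sum_jT_{ij}$ into energies below $\mu$, in $(\mu,E+\delta]$, and above $E+\delta$. The middle part totals at most $Z$, because $\sum_iT_{ij}=\|\chi w_j\|^2$. With Eq. 13,

$$X-s\le\sum_{\mu<x_i\le E}\|\chi u_i\|^2\le sX+Z+s(X+Y).$$

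Hence $(1-2s)X\le(1+s)(Z+s)$. The claim follows from $X\ge N_A(E,\Omega^{[r]})$ and $(1-2s)/(1+s)\ge1-3s$. ∎

### 3.4 Local counts are nearly integers

**Lemma 3.** *Let $A$ be $H_M$ or $\hat H_M$, and let $p=N_A(E)$. For any grid and $1\le r\le5$, there are integers $m_a\ge0$ such that*

$$N_A(E+\delta,\Omega_a^{[r-1]})\ge(1-s)m_a,\qquad \sum_a\big[N_A(E,\Omega_a^{[r]})-m_a\big]_+\le sp, \tag{16}$$

*where $[t]_+=\max(t,0)$.*

*Proof.* Use the ramps $\chi_a$. Let the columns of $U$ be the $p$ eigenvectors in $(\mu,E]$, and let $Q$ project onto the levels outside $(\mu,E+\delta]$.

The weights $T_{ij}=\sum_a\langle u_i,\chi_au_j\rangle^2$ are symmetric, and Eq. 11 bounds their first two energy moments. Sum over the $p$ levels. As in Lemma 2, transitions among them cancel. The total weight above $E+\delta$ is then at most $ps(Wb^2+W^2b^2/g)/\delta$. The total weight below $\mu$ is at most $psW^2b^2/g^2$. Since $\delta\le g$,

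$$\sum_a\|Q\chi_aU\|_F^2\le\frac{ps\,(Wb^2+2W^2b^2/g)}{\delta}\le s^2p. \tag{17}$$

Let $m_a$ be the number of positive eigenvalues of

$$G_a=U^{\mathsf T}\chi_a\,(1-Q/s)\,\chi_aU .$$

Because $G_a\le1$, its trace is at most $m_a$. Therefore

$$N_A(E,\Omega_a^{[r]})\le\|\chi_aU\|_F^2\le m_a+\|Q\chi_aU\|_F^2/s.$$

Equation 17 now gives the second claim.

For nonzero $z$ in the positive eigenspace of $G_a$, we have $\|Q\chi_aUz\|^2<s\|\chi_aUz\|^2$. The vectors $\chi_aUz$ thus form an $m_a$-dimensional space supported in $\Omega_a^{[r-1]}$. Each unit vector in it has weight greater than $1-s$ in $(\mu,E+\delta]$. Summing over an orthonormal basis gives the first claim. ∎

### 3.5 Proof of Theorem 1

Let $p=N_{H_M}(E)$. Choose a grid with $\sum_aN_{H_M}(E,\Omega_a^{[5]})\ge(1-3s)p$. Lemma 3 with $r=5$ gives integers satisfying

$$\sum_am_a\ge(1-4s)p,\qquad N_{H_M}(E+\delta,\Omega_a^{[4]})\ge(1-s)m_a .$$

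For each cube with $m_a\ge1$, apply Lemma 2, then Eq. 3, then Lemma 2 again. Using $s\le sm_a$, we get in turn

$$\begin{aligned}
N_{H_F}(E+2\delta,\Omega_a^{[3]})&\ge(1-5s)m_a,\\
N_{\hat H_F}(E+\sigma+2\delta,\Omega_a^{[2]})&\ge(1-6s)m_a-\eta,\\
N_{\hat H_M}(E',\Omega_a^{[1]})&\ge(1-10s)m_a-\eta,
\end{aligned} \tag{18}$$

where $E'=E+\sigma+3\delta$. The last line is trivially true when $m_a=0$.

If $N_{\hat H_M}(E')\ge p$, part (i) follows at once. Otherwise, apply Lemma 3 to $\hat H_M$ at $E'$, on the same grid with $r=1$. It gives integers $\hat m_a$ and remainders $\rho_a\ge0$ with

$$m_a-\hat m_a\le10s\,m_a+\rho_a+\eta,\qquad \sum_a\rho_a\le sp .$$

The left side is an integer. If it is positive, then $\eta\le\eta(m_a-\hat m_a)$. So in every case

$$(1-\eta)(m_a-\hat m_a)\le10s\,m_a+\rho_a. \tag{19}$$

The additive error $\eta$ has disappeared, and we can sum over arbitrarily many cubes. With $t=s/(1-\eta)$,

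$$\sum_a\hat m_a\ge(1-10t)(1-4s)p-tp\ge(1-15t)p .$$

The cubes are disjoint, so Eq. 16 gives

$$N_{\hat H_M}(E'+\delta)\ge(1-s)\sum_a\hat m_a\ge(1-16t)p.$$

This proves (i). The hypotheses are symmetric in model and reference, so the exchanged statement holds too.

For (ii), take $E=\varepsilon_k$. The left side of Eq. 6 is an integer that is at least $(1-\xi)k>k-1$. Hence $\hat\varepsilon_k\le\varepsilon_k+\sigma+4\delta$. If $\hat\varepsilon_k<\varepsilon_k$, the exchanged statement at $E=\hat\varepsilon_k$ gives the other bound.

Part (iii) follows from the three steps of Eq. 18, starting from $N_{H_M}(E,\Omega^{[4]})$ and keeping the additive terms. ∎

### 3.6 Systems without a gap

Without a gap, we count levels in an arbitrary energy interval $\mathcal J$. Raising $E$ by $t$ is replaced by widening $\mathcal J$ by $t$ at both ends.

**Theorem 2.** *Suppose Assumptions 1 and 2 hold, $b\le1$ and $\xi<1$. Suppose Eq. 3 and its exchanged form hold for every interval in an energy window. Put $\delta=v/\sqrt s$. Then Eq. 6 and its exchanged form hold for every interval lying at least $2\delta$ inside the window.*

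*Proof.* In Lemma 2, the second bound of Eq. 14 shows that $\chi u_i$ has weight at most $s\|\omega u_i\|^2$ outside the widened interval. Hence $X-s\le Z+sX$, which implies Eq. 12. In Lemma 3, the second bound of Eq. 11 makes the left side of Eq. 17 at most $psW^2b^2/\delta^2\le s^2p$. The rest of the proof does not use the gap. ∎

Taking $\mathcal J$ to be a point shows that every such level of either Hamiltonian lies within $\sigma+O(\tau+\log L/L)$ of a level of the other.

## IV. REPRESENTATIVE MOLECULAR CASE STUDIES

These examples are worst-case constructions with environment-dependent Hückel parameters, which may depend on $L$. Lengths are in bond units. In each, $\tau=0$, $\mu=0$, and $W$ and $\gamma$ are fixed.

### 4.1 Hückel and Möbius rings: a limit for every method

Let $\nu$ be the least even integer above $\pi L$. Call two atoms bonded if their Euclidean distance lies in $[1,1.1]$ and every other atom within $1.1$ of either end continues the bond with a turning angle of at most $\pi/\nu$.

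No molecule inside a ball of radius $L$ has a ring of such bonds. To see this, take a ring with $P$ vertices $R_i$, measured from the center of the ball, and unit edge vectors $e_i$. Summation by parts gives the contradiction

$$P\le\sum_ie_i\cdot(R_{i+1}-R_i)=\sum_iR_i\cdot(e_{i-1}-e_i)\le PL\pi/\nu<P .$$

Give each atom one orbital with $\alpha=0$. Set $\beta=-t_1$ on bonds between like atoms and $\beta=-t_2$ between unlike atoms, where $t_1>t_2>0$. Define a second Hamiltonian by reversing the sign of $\beta$ between atom types C and D.

On an acyclic molecule, this reversal can be undone by changing signs of basis functions. The two Hamiltonians therefore have identical energies and populations on every molecule of radius at most $L$.

Let $M$ be a regular $2\nu$-gon with unit edges and pattern AABBAABB…, with one adjacent pair of dimers relabeled CCDD. Take as fragments the whole dimers meeting each cube. They satisfy Assumption 3 with $g=t_1-t_2$.

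On $M$, the two Hamiltonians describe a Hückel ring and a Möbius ring [20]. Their levels are $\pm|t_1+t_2e^{i\phi}|$, with $\phi=2\pi j/\nu$ and $\phi=(2j+1)\pi/\nu$ respectively. The LUMO energies differ by

$$\sqrt{g^2+4t_1t_2\sin^2\frac{\pi}{2\nu}}-g=\frac{t_1t_2}{2gL^2}\,(1+o(1)). \tag{20}$$

Either Hamiltonian could be the reference. Any method that sees only energies and populations of the small molecules must err by at least half this amount on one of them. For $t_1=t_2$, the mismatch is $t_1(1+o(1))/L$, so Theorem 2 is also optimal up to its logarithm.

### 4.2 Capped chains: the logarithm is needed

Fill a box much larger than $L$ with uncoupled parallel chains on the unit cubic lattice, with $\alpha=3$ and $\beta=-1$. All their levels exceed $1$. Put

$$\kappa=\frac{\ln L}{2L},\qquad e_0=3-2\cosh\kappa\le1-\kappa^2.$$

Add one uncoupled dopant near the center, with energy $e_0$ in the reference and $3$ in the model. The LUMO error is then at least $\kappa^2$.

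For a cube without the dopant, let the fragment be the contents of the cube. The two Hamiltonians coincide there. For a cube with the dopant, also cap the two ends of every chain with atoms having $\alpha=3-e^{\kappa}$ and $\alpha=3-e^{-\kappa}$.

Direct substitution shows that $e^{-\kappa i}$ is an eigenvector of each capped chain with energy $e_0$. It has no nodes, so it is the lowest level, and Assumption 3 holds with $g=\tfrac12$ for large $L$.

Its population on each site is at least $e^{-2\kappa(L+2)}/(L+3)$, which is of order $L^{-2}$. The set $\Omega^{[3]}$ contains of order $L^3$ sites. For large $L$, both counts on $\Omega^{[3]}$ therefore vanish below $e_0$ and exceed $1/s$ from $e_0$ onward. They differ by at most one, so the model passes with $\sigma=\eta=0$.

The rate $(\log L/L)^2$ in Eq. 8 is thus exact for this criterion.

### 4.3 A graded chain: populations are needed

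Let each atom have one uncoupled orbital with $\alpha=2$ and a local descriptor $y\in[0,1]$. Fix any integer $m\ge1$. Link $I$ to $J$ when $J$ is the only neighbor of $I$ with descriptor $y_I+1/m$, and $I$ is the only neighbor of $J$ with descriptor $y_J-1/m$. The links divide any molecule into disjoint paths.

The reference changes $\alpha$ to $1+y$ on the first atom of each path. The model does so on the last atom. On every molecule with at most $P$ atoms, all ordered orbital energies then agree within $P/m$, which can be made arbitrarily small.

On a straight chain with descriptors $0,1/m,\dots,1$, however, the LUMO energies are $1$ and $2$. Under our assumptions, energies alone therefore give no size-independent guarantee.

Cover this chain by segments that extend one atom beyond each cube, where possible. The counts differ by at most one, so the model passes with $\sigma=0$ and $\eta=1$. The condition $\eta<1$ cannot be relaxed.

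### 4.4 End groups: a fixed number of orbitals is not enough

Use the bond rule of Section 4.1, and give each atom $Y$ uncoupled orbitals. Set $\alpha=1$ on atoms with fewer than two bonds. Elsewhere, set $\alpha=2$ in the reference and $\alpha=3$ in the model.

Every molecule of radius at most $L$ is acyclic and so has an atom of the first kind. Its $Y$ lowest virtual orbitals therefore agree exactly in energy and density. The virtual-orbital terms of the loss in Ref. [2] vanish, yet the LUMO energies of the large ring are $2$ and $3$. Equation 3 detects the discrepancy because it follows the interior levels through a fixed energy window.

## V. CONCLUSIONS

A learned Hückel Hamiltonian that matches interior level counts on fragments reproduces the frontier orbital energies of every molecule those fragments cover. The bound does not depend on molecular size, and it requires neither a common basis nor nondegenerate levels. The examples show that both population labels and an energy window matter for such a guarantee.

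The result has three limitations. First, it requires the criterion to hold on every covering fragment, and it does not show that a given network can be trained to that point. Second, long-range electrostatics must be small or included in the fragments, since they enter through $\tau$. Third, the constants in Eq. 5 are far too large to certify models trained on molecules of a few tens of atoms. The theorem establishes the scaling law and which labels suffice. Reducing the constants and testing Eq. 4 numerically remain open.

## REFERENCES

1. R. Hoffmann, J. Chem. Phys. **39**, 1397 (1963).
2. T. Zubatyuk et al., *Machine Learned Hückel Theory: Interfacing Physics and Deep Neural Networks*, arXiv (2019).
3. G. Zhou, N. Lubbers, K. Barros, S. Tretiak and B. Nebgen, Proc. Natl. Acad. Sci. USA **119**, e2120333119 (2022).
4. E. Cignoni et al., ACS Cent. Sci. **10**, 637 (2024).
5. Q. Gu et al., Nat. Commun. **15**, 6772 (2024).
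6. C. Zhang, C. Venturella, E. Chen and T. Zhu, arXiv:2606.12326.
7. S. Kim et al., arXiv:2602.16897.
8. Y. Lou et al., arXiv:2606.14498.
9. E. S. Eberhard et al., arXiv:2610.10298.
10. F. Sun et al., arXiv:2610.37843.
11. J. Chen and J. Lu, arXiv:1411.0066.
12. T. A. Loring, J. Lu and A. B. Watson, Numer. Math. **156**, 741 (2024).
13. P. Hege, M. Moscolari and S. Teufel, arXiv:2205.10622.
14. P. Hege, M. Moscolari and S. Teufel, arXiv:2403.19055.
15. D. N. Arnold, M. Filoche, S. Mayboroda, W. Wang and S. Zhang, arXiv:2101.03282.
16. R. Bhatia, *Matrix Analysis* (Springer, 1997), Sec. V.3.
17. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.
18. E. M. Harrell and J. Stubbe, Trans. Amer. Math. Soc. **349**, 1797 (1997).
19. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
20. E. Heilbronner, Tetrahedron Lett. **5**, 1923 (1964).
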